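\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{On the continuum limits of the vortex blob method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vortex blob method is a particle model of a two-dimensional ideal fluid which is Hamiltonian and obeys Kelvin's circulation theorem exactly. We determine its continuum limits on the torus. A finite-energy velocity field is a limit of blob solutions, with vanishing blob size and bounded total strength, if and only if its vorticity is a bounded measure and it solves the Euler--Reynolds system with some bounded stress. In particular, every smooth incompressible motion of mean zero is such a limit. If the bound on the strength is dropped, every subsolution of energy at most $E$ is a limit of blob solutions whose energy tends to $E$, and every admissible weak solution is reached from strongly convergent initial data. For the flat vortex sheet, and for certain data with vorticity in $L^p$, $p<\infty$ arbitrary, the method can converge to a non-solution even when the initial data converge strongly and the strength is bounded. The whole Reynolds stress is produced by one fast dipole, which the other particles capture and release in a prescribed order.
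\end{abstract}

\maketitle

\section{Introduction}

A particle method replaces a fluid by finitely many degrees of freedom. When the method comes from a variational principle, it conserves energy and satisfies a form of Kelvin's theorem. One hopes that these laws keep it faithful to the fluid even when the flow is too rough for a classical error estimate. Jacobs, Ratiu, and Desbrun \cite{JRD} derived a family of such methods by Lagrange--Poincar\'e reduction and placed Chorin's vortex blob method within it. To obtain Hamiltonian particle dynamics they smooth the kinetic energy at a length scale $\alpha$. The particles then follow exact solutions of a regularized fluid, so the link to the ideal fluid rests on the limit $\alpha\to0$.

We identify this limit for the blob method on $\T^2$, with circulations of both signs. What survives is the Euler--Reynolds system
\begin{equation}\label{eq:ER}
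\partial_tu+\dv(u\otimes u+R)+\nabla p=0,\qquad \dv u=0,\qquad R\ge0,
\end{equation}
in which the stress $R$ is free. Its solutions are called \emph{subsolutions} of the Euler equations.

The mechanism is a coupling between the fluid and a single immersed particle. Two opposite vortices at a distance of order $\alpha$ form a dipole with speed of order $1/\alpha$. A vortex of small circulation can capture the dipole, hold it on a small circle, and release it in any direction. Each flight of the dipole transfers a little momentum between two vortices. We show that the initial heading of the dipole can be chosen so that about $1/\alpha$ successive flights exert a prescribed stress.

\subsection{Organization and main contributions}
Our results are the following.
\begin{enumerate}
\item The limits of blob solutions of bounded total strength are exactly the subsolutions whose vorticity is a bounded measure (Theorem \ref{thm:main1}). Thus the elementary a priori bounds are the only constraints on the limit.
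\item Every subsolution with $\frac12\int|u|^2+\frac12\int\tr R\le E$ is a limit of blob solutions with energy tending to $E$. If $E=\frac12\int|u(0)|^2$, the initial velocities converge strongly (Theorem \ref{thm:main2}).
\item The method therefore excludes no admissible weak solution of the Euler equations (Corollary \ref{cor:weak}).
\item Strong convergence of the data, convergence of the energy, and bounded total strength together do not force the limit to solve the Euler equations. This happens for the flat vortex sheet and for data with vorticity in $L^p$, for any given $p<\infty$ (Corollary \ref{cor:sheet}).
\end{enumerate}
The results cover the usual nonnegative blob functions and the Euler-$\alpha$ model.

In \S\ref{sec:prelim} we fix notation and collect elementary estimates. In \S\ref{sec:dipole} we prove that the dipole can execute any suitable schedule of flights. In \S\ref{sec:stress} we build such a schedule from a smooth subsolution. The main theorems are stated and proved in \S\ref{sec:limits}.

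\subsection{Previous Work}
The blob method is due to Chorin \cite{Ch}. Oliver and Shkoller \cite{OS} identified it, for one blob function, with the Euler-$\alpha$ equations, and the particles of \cite{JRD} were developed further in \cite{CEHJM}. Convergence is classical for smooth flows \cite{BM}. For vorticity in $L^p$, $p>1$, sampled on an extremely fine grid, the limits are weak solutions \cite{Be} and conserve energy \cite{CCS}. For vortex sheets of one sign, Delort's argument \cite{De} shows that the limits are weak solutions \cite{LX,Sc,BLT,Go}.

DiPerna and Majda \cite{DM1,DM2} raised the question of what such approximations converge to when the vorticity changes sign. Lanthaler \cite{La} surveys it and reports computations in which no concentration is seen. A recent preprint of Li \cite{Li} announces the existence of weak solutions for sheets of arbitrary sign. That is a different question from the convergence of a given scheme, and we do not use it. We know of no earlier description of the set of limits of the blob method.

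Subsolutions come from the work of De Lellis and Sz\'ekelyhidi \cite{DS}. The closest relative of Theorem \ref{thm:main2} is the result of Sz\'ekelyhidi and Wiedemann \cite{SW} that measure-valued solutions are generated by weak solutions. Corollary \ref{cor:sheet} uses a variant of the mixing layer in \cite{Sz}. Bru\`e, Colombo, and Kumar \cite{BCK} use travelling dipoles to carry Reynolds stress. These works construct irregular solutions of a partial differential equation by iteration. Here the equation is a well-posed ordinary differential equation, and only its initial condition can be chosen.

Three further ideas are borrowed. A small fast body which carries momentum between slower ones is familiar from celestial mechanics \cite{Xia}, as is the shadowing of chains of near collisions \cite{BMac}. Dorsz and Glass \cite{DG} steer point vortices with an extra vortex whose path is an external control. The representation of a force by a network of bars comes from the theory of trusses \cite{BGS}.

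\section{Preliminary Material}\label{sec:prelim}

\subsection{The vortex blob method}
Let $\T^2=\R^2/\Z^2$, $x^\perp=(-x_2,x_1)$, and $\nabla^\perp=(-\partial_2,\partial_1)$. On $\T^2$ we write $|x|$ for the distance to the origin. Let $G$ be the mean-zero solution of $-\Delta G=\delta_0-1$.

Fix a radial probability density $\phi$ on $\R^2$ which is $C^1$ away from the origin and satisfies $\phi+|\nabla\phi|\le C|x|^{-3}$ for $|x|\ge1$. We assume that at the origin $\phi$ is either continuous and positive, or asymptotic to a positive multiple of $\log(1/|x|)$. Examples are the Gaussian, Krasny's blob $\pi^{-1}(1+|x|^2)^{-2}$, smooth bump functions, and the Green's function of $1-\Delta$, which gives the Euler-$\alpha$ model. Put
\[
\phi_\alpha=\alpha^{-2}\phi(\cdot/\alpha),\qquad G_\alpha=\phi_\alpha*G,\qquad K_\alpha=-\nabla^\perp G_\alpha .
\]

\begin{definition}
A \emph{blob solution} is a solution of the finite system
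\begin{equation}\label{eq:VB}
\dot z_i=\sum_j\Gamma_jK_\alpha(z_i-z_j),\qquad \sum_j\Gamma_j=0 .
\end{equation}
Its \emph{velocity} is $\sum_j\Gamma_jK_\alpha(\cdot-z_j)$, its \emph{total strength} is $\sum_j|\Gamma_j|$, and its \emph{energy} is the conserved Hamiltonian $H=\frac12\sum_{i,j}\Gamma_i\Gamma_jG_\alpha(z_i-z_j)$, diagonal terms included.
\end{definition}

We need two functions of one variable,
\[
\chi(r)=\int_{|x|<r}\phi\,dx,\qquad g(r)=\frac1{2\pi}\int_0^r\frac{\chi(s)}s\,ds .
\]
The function $g$ increases strictly from $0$ to $\infty$. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:kernel}
For small $\alpha$ the following hold, with constants depending only on $\phi$.
\begin{itemize}
\item[(a)] $|K_\alpha(x)|\le C/\max(\alpha,|x|)$, $|\nabla K_\alpha(x)|\le C|x|^{-2}$, and $\|\nabla K_\alpha\|_{L^2}\le C/\alpha$.
\item[(b)] For $x\in[-\frac12,\frac12]^2$,
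\[
K_\alpha(x)=\frac{\chi(|x|/\alpha)\,x^\perp}{2\pi|x|^2}+O(|x|),\qquad G_\alpha(0)-G_\alpha(x)=g(|x|/\alpha)+O(|x|^2).
\]
\item[(c)] $\chi(r)/(2\pi g(r))\to2$ as $r\to0$, and $g(r)\ge r^2/C$ for $r\le2$.
\end{itemize}
Moreover, each $K_\alpha$ is odd and log-Lipschitz.
\end{lem}

Consequently blob solutions are global and depend continuously on their initial data. Distinct particles never meet, since they are integral curves of one log-Lipschitz field.

\subsection{Subsolutions}
Fix $T>0$. A \emph{motion} is a weakly continuous path $u:[0,T]\to L^2(\T^2;\R^2)$ of divergence free fields with mean zero. We write $\En(u)=\frac12\|u\|_{L^2}^2$. A sequence of blob solutions \emph{converges to} $u$ if $\alpha\to0$ along the sequence and the velocities converge to $u(t)$ weakly in $L^2$, uniformly in $t\in[0,T]$.

\begin{definition}
A \emph{subsolution} is a pair $(u,R)$ which satisfies \eqref{eq:ER} in the sense of distributions, where $u$ is a motion and $R(t)$ is a bounded, weakly-$*$ measurable family of measures on $\T^2$ with values in the nonnegative symmetric matrices. We write $\langle R\rangle(t)=\int\tr R(t)$.
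\end{definition}

\subsection{Separated configurations}
From now on,
\[
M=\lfloor\log(1/\alpha)\rfloor,\qquad h=1/M,\qquad m=h^{13}.
\]
Every positive power of $\alpha$ is negligible compared with every power of $h$. Constants do not depend on $\alpha$, and $o(1)$ refers to $\alpha\to0$.

A configuration $y=(y_1,\dots,y_N)$ with circulations $\gamma_i$ is \emph{separated} if $h^2/C\le|\gamma_i|\le Ch^2$ and the mutual distances on $\T^2$ are at least $h/C$. Then $N\le Ch^{-2}$. Set
\[
b=\sum_j\gamma_jK_\alpha(\cdot-y_j),\qquad U_i(y)=b(y_i),\qquad H_0(y)=\frac12\sum_{i,j}\gamma_i\gamma_jG_\alpha(y_i-y_j).
\]

\begin{lem}\label{lem:sums}
\begin{itemize}
\item[(a)] Let $y$ be separated and $x\in\T^2$. If the vortex nearest to $x$ is omitted, then $\sum|\gamma_j|\,|x-y_j|^{-1}\le C$ and $\sum|\gamma_j|\,|x-y_j|^{-2}\le C\log(1/h)$. In particular $|U_i|\le C$. Within distance $o(h)$ of $y$ in the maximum norm, $H_0$ and $U_i$ have Lipschitz constants $C$ and $C\log(1/h)$.
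\item[(b)] Let $u$ be a smooth motion and let $y(t)$ be separated, uniformly in $t$. Suppose $\sum\gamma_i\delta_{y_i(t)}\to\curl u(t)$ weakly, uniformly in $t$. Then, uniformly in $t$ and $i$,
\[
U_i(y)-u(y_i)\to0,\qquad H_0(y)\to\En(u),\qquad \|b-u\|_{L^2}\to0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
The vortices are centers of disjoint discs of radius comparable to $h$, so the sums in (a) are bounded by the corresponding integrals. The rest of (a) follows from Lemma \ref{lem:kernel}(a) and $\nabla_{y_i}H_0=\gamma_iU_i^\perp$.

For (b), note that $U_i$, $2H_0$, and $\|b\|_{L^2}^2$ are sums over pairs with kernels $K_\alpha$, $G_\alpha$, and $\phi_\alpha*G_\alpha=\int K_\alpha(z)\cdot K_\alpha(z-\cdot)\,dz$. Away from the origin these converge uniformly to $-\nabla^\perp G$, $G$, and $G$. By Lemma \ref{lem:kernel}(a), the last two are bounded by $C\log(2/\max(\alpha,|x|))$. Hence pairs with $0<|y_i-y_j|<s$ contribute $O(s)$, and diagonal terms contribute $O(h^2\log(1/\alpha))=O(h)$. Letting $\alpha\to0$ and then $s\to0$ gives the first two limits and $\|b\|_{L^2}\to\|u\|_{L^2}$. Since also $\int b\cdot u\to\int|u|^2$, the third limit follows.
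\end{proof}

\section{The Coupling between a Dipole and the Vortices}\label{sec:dipole}

We consider blob solutions with $N+2$ particles, whose positions we take in $\R^2$. The first $N$, called the \emph{vortices}, form a separated configuration $y$. A \emph{lift} of $y_i$ is a point of $y_i+\Z^2$, which moves with $y_i$. The other two particles form the \emph{dipole}. They have positions $z_\pm=c\pm w/2$ and circulations $\pm\Gamma$, where $\Gamma>0$ does not depend on $\alpha$. The system \eqref{eq:VB} becomes
\begin{equation}\label{eq:system}
\begin{gathered}
\dot c=-\Gamma K_\alpha(w)+\tfrac12\big(b(z_+)+b(z_-)\big),\qquad \dot w=b(z_+)-b(z_-),\\
\dot y_i=U_i(y)+\Gamma\big(K_\alpha(y_i-z_+)-K_\alpha(y_i-z_-)\big).
\end{gathered}
\end{equation}
Define the \emph{heading} and the \emph{speed} of the dipole by
\[
e=-\frac{w^\perp}{|w|},\qquad V=\frac{\Gamma\chi(|w|/\alpha)}{2\pi|w|},\qquad\text{so that}\qquad w=|w|\,e^\perp .
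\]

\subsection{Stresses and plans}
The quantity $\Gamma w+\sum\gamma_iy_i$ is conserved. A vortex which turns the dipole from $w$ to $w'$ should therefore be displaced by $\Gamma(w-w')/\gamma_i$. The following definitions keep account of these displacements.

\begin{definition}
A \emph{link} is a segment joining lifts of two different vortices, taken modulo translations by $\Z^2$. It is \emph{clear} if all other lifts of all vortices are at distance greater than $m$ from it. A \emph{stress} is a finite family of clear links with weights $\lambda\ge0$. A link from $P$ to $Q$ with unit direction $e_*$ exerts the \emph{force} $\lambda e_*$ on the vortex at $Q$ and $-\lambda e_*$ on the vortex at $P$. The \emph{cost} of a stress is the sum of $\lambda|Q-P|$ over its links.
\end{definition}

\begin{definition}\label{def:plan}
Fix $T_1>T$ and $\Gamma,E>0$. Put $\tau=T_1/\lceil\alpha^{-1/2}\rceil$ and $t_n=n\tau$. A \emph{plan} provides, for each small $\alpha$, circulations $\gamma_i$ of sum zero and paths $Y_i:[0,T_1]\to\R^2$ with the following properties.
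\begin{itemize}
\item[(P1)] $Y(t)$ is separated, uniformly in $t$, and each $Y_i$ is $C$-Lipschitz.
\item[(P2)] $1/C\le E-H_0(Y(t))\le C$. We define $\varepsilon_n$ and $V_n$ by
\[
\Gamma^2g(\varepsilon_n/\alpha)=E-H_0(Y(t_n)),\qquad V_n=\frac{\Gamma\chi(\varepsilon_n/\alpha)}{2\pi\varepsilon_n}.
\]
\item[(P3)] For each $t_n<T_1$ there is a stress on $Y(t_n)$ whose total force on the $i$th vortex and whose cost are
\begin{equation}\label{eq:force}
f_i^n=-\gamma_i\Big(\frac{Y_i(t_{n+1})-Y_i(t_n)}\tau-U_i(Y(t_n))\Big)^{\perp},\qquad \Pi_n=\Gamma\varepsilon_nV_n .
\end{equation}
Its links have lengths in $[1/C,13]$, any two vortices are joined by between one and five links, and the total weight at each vortex is at most $Ch^2$.
\end{itemize}
\end{definition}

For the rest of this section we fix a plan. By (P2), $\varepsilon_n$ is comparable to $\alpha$ and $V_n$ to $1/\alpha$. We consider only solutions with $H=E+O(\alpha^{1/2})$, and we use two radii,
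\[
r_0=\alpha/h,\qquad r_1=\alpha^{1/2}.
\]

\subsection{Free flight}
Fix $n$ and put $\eta=\max_i|y_i-Y_i(t_n)|$. Call a state \emph{regular} if $\eta\le2\alpha^{1/3}$ and $\varepsilon_n/2\le|w|\le2\varepsilon_n$. Let $d_j$ be the distance from $c$ to $y_j$ on $\T^2$, and let $d=\min_jd_j$. In a regular state, Lemmas \ref{lem:kernel} and \ref{lem:sums} give
\begin{gather}
\dot c=Ve+O\Big(1+\frac{h^2}{\max(\alpha,d)}\Big),\qquad |\dot y_j|\le\frac C\alpha,\label{eq:cdot}\\
|\dot y_j-U_j(y)|\le\frac{C\alpha}{d_j^2},\qquad|\dot w|\le C\alpha\sum_j\frac{|\gamma_j|}{d_j^2}\qquad\text{if } d\ge r_0,\label{eq:far}\\
H=\Gamma^2g(|w|/\alpha)+H_0(y)+O\Big(\alpha+\frac{h^2\alpha}{\max(\alpha,d)}\Big).\label{eq:energy}
\end{gather}
The first bound in \eqref{eq:far} needs only $d_j\ge r_0$. From \eqref{eq:energy} we obtain
\begin{equation}\label{eq:size}
\frac{|w|}{\varepsilon_n},\ \frac V{V_n}=
\begin{cases}1+O(h^2)&\text{in every regular state},\\ 1+O(\eta+\alpha^{1/2})&\text{if also } d\ge r_1.\end{cases}
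\end{equation}
So a solution can stop being regular only through the condition on $\eta$.

\begin{lem}\label{lem:free}
Let $r\ge r_0$. Suppose that the state is regular and $d\ge r$ on a time interval $J$ of length $O(\alpha)$. Then $\int_Jd_j^{-2}\,dt\le C\alpha/r$ for every $j$. Consequently $w$ varies by $O(\alpha^2/r)$ and $e$ by $O(\alpha/r)$ on $J$, and $\int_J|\dot y_j-U_j|\,dt\le C\alpha^2/r$. For every lift $P$ we have $\dot c-\dot P=V_n(e+o(1))$ on $J$.
\end{lem}

\begin{proof}
The last statement follows from \eqref{eq:cdot}, \eqref{eq:far}, and \eqref{eq:size}, since $\alpha/r_0^2=h^2/\alpha$. Let $e_0$ be the initial heading and $J'$ the largest initial part of $J$ on which $|e-e_0|\le\frac12$. On $J'$ the function $\xi=(c-P)\cdot e_0$ increases at a rate of at least $1/(C\alpha)$, and $2|c-P|^2\ge r^2+\xi^2$. Hence $\int_{J'}|c-P|^{-2}dt\le C\alpha/r$.

The dipole travels a bounded distance, so only boundedly many lifts of each vortex matter. This gives the integral bound on $J'$, and the other bounds on $J'$ follow from \eqref{eq:far}. In particular $e$ varies by $O(h)$ on $J'$, so $J'=J$.
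\end{proof}

\subsection{Capture and release}
We aim the dipole by carrying along a one-parameter family of solutions.

\begin{definition}
Let $P$ be a lift and $e_*$ a unit vector. A \emph{fan} at $P$ with axis $e_*$ consists of a compact interval $I$, solutions depending continuously on $s\in I$, and a continuous time $\sigma(s)$, with two properties. At time $\sigma(s)$,
\begin{equation}\label{eq:fan}
|c-P|\le4r_1,\qquad (c-P)\cdot e\ge2r_1 .
\end{equation}
As $s$ ranges over $I$, the signed angle from $e_*$ to $e(\sigma(s))$ ranges exactly over $[-\alpha^{1/4},\alpha^{1/4}]$.
\end{definition}

The next proposition describes one \emph{leg} of the journey. Its proof uses only continuity and a winding number, so no analysis of the three-vortex problem is required.

\begin{prop}\label{prop:leg}
Consider a link of the $n$th stress with length $l$ and direction $e_*$. Let $P$ and $Q$ be the lifts corresponding to its initial and final points, with $Q$ a lift of $y_j$. Suppose we are given a fan at $P$ with axis $e_*$, whose states at time $\sigma$ are regular with $\eta(\sigma)\le\alpha^{1/3}$.

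Then, for any unit vector $e'$, there are a subinterval of $I$ and a continuous time $\sigma'>\sigma$ which form a fan at $Q$ with axis $e'$. For parameters in this subinterval, the state is regular on $[\sigma,\sigma']$ and each vortex stays within $O(\alpha^{1/2})$ of its position at time $\sigma$. With $\zeta=\eta(\sigma)+\alpha^{1/2}$,
\begin{gather}
\sigma'-\sigma=\frac l{V_n}\big(1+O(\zeta)\big),\qquad w(\sigma)=\varepsilon_n\big(e_*^\perp+O(\zeta)\big),\label{eq:leg1}\\
\begin{aligned}
y_i(\sigma')-y_i(\sigma)={}&(\sigma'-\sigma)\,U_i(Y(t_n))+\mathbf 1_{i=j}\,\frac\Gamma{\gamma_j}\big(w(\sigma)-w(\sigma')\big)\\
&+O\big(\alpha\zeta\log(1/h)+\alpha^{3/2}h^{-2}\big).
\end{aligned}\label{eq:leg2}
\end{gather}
\end{prop}

\begin{proof}
Write $x=Q-c$.

\emph{Step 1: the flight.} Let $t'$ be the first time after $\sigma$ at which $x\cdot e_*=r_1$. As long as $d\ge r_1$ and $t-\sigma\le20/V_n$, the vortices have bounded speed by \eqref{eq:far}, so the state stays regular. Lemma \ref{lem:free}, \eqref{eq:cdot}, and \eqref{eq:size} then give
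\[
\dot c=V_n\big(1+O(\zeta)\big)\big(e(\sigma)+O(\alpha^{1/2})\big).
\]
Before $t'$, therefore, $c$ stays within $O(\alpha^{1/4})$ of the link. Since the link is clear, $c$ is at distance at least $m/2$ from every lift other than $P$ and $Q$. Its distance from $P$ is at least $(c-P)\cdot e(\sigma)\ge2r_1$, and its distance from $Q$ is at least $r_1$. So $d\ge r_1$ persists up to $t'$, and $t'-\sigma=(l/V_n)(1+O(\zeta+\alpha^{1/2}))$, because $e(\sigma)\cdot e_*=1+O(\alpha^{1/2})$. The crossing at $t'$ is transversal, so $t'$ is continuous in $s$.

Let $\vartheta$ be the angle from $e_*$ to $e(\sigma)$. The offset at $t'$ is
\[
B=x(t')\cdot e_*^\perp=-l\tan\vartheta+O(\zeta).
\]
As $\zeta$ and $r_1$ are $o(\alpha^{1/4})$, there is a subinterval $[s_0,s_1]$ on which $|B|\le r_1/2$, with $B=r_1/2$ at one end and $B=-r_1/2$ at the other. We restrict to it. There $\vartheta=O(\zeta)$, which gives the formula for $w(\sigma)$.

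Define $\sigma'=t'+4r_1/V_n$. Since $\sigma'-t'=O(\alpha^{3/2})$, the formula for $\sigma'-\sigma$ holds. By \eqref{eq:cdot}, every particle moves by $O(r_1)$ during $[t',\sigma']$. So the state remains regular, and all lifts other than $Q$ stay at distance at least $h/C$ from $c$.

\emph{Step 2: exchange of momentum.} In the derivative of $\Gamma w+\gamma_jQ$, the interaction between $Q$ and the dipole cancels because $K_\alpha$ is odd. Lemma \ref{lem:sums}(a) bounds what remains:
\begin{equation}\label{eq:moment}
\frac d{dt}\big(\Gamma w+\gamma_jQ\big)=O(h^2)\qquad\text{on }[t',\sigma'].
\end{equation}
The other vortices have bounded speed on this interval. On $[\sigma,t']$ we use Lemma \ref{lem:free} with $r=r_1$, together with $U_i(y)=U_i(Y(t_n))+O(\zeta\log(1/h))$. Adding the two intervals gives \eqref{eq:leg2}.

\emph{Step 3: a captured dipole turns steadily.} Let $\Theta(s)$ be the net change of $\arg w$ over $[t',\sigma']$. It is continuous in $s$. We claim that
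\begin{equation}\label{eq:claim}
|\Theta(s)|\le6\pi\quad\Longrightarrow\quad |x(\sigma')|\le4r_1\ \text{ and }\ x(\sigma')\cdot e(\sigma')\le-2r_1 .
\end{equation}
Suppose first that $|x|>r_0$ throughout. Then Lemma \ref{lem:free} gives $e=e_*+o(1)$ and $x(\sigma')=-3r_1e_*+Be_*^\perp+o(r_1)$, which proves \eqref{eq:claim}.

Otherwise let $t_a$ and $t_b$ be the first and last times in $[t',\sigma']$ with $|x|\le r_0$. By Lemma \ref{lem:free}, $t_a-t'=(1+o(1))r_1/V_n$, and $\arg w$ changes by $o(1)$ outside $[t_a,t_b]$. On an excursion outside the disc $|x|\le r_0$ which returns to it, $\dot x$ is constant up to a relative error $o(1)$. Hence $|x|\le2r_0$ on $[t_a,t_b]$.

On this interval consider $W=\Gamma w+\gamma_jx$. Since $h^2r_0=o(\alpha)$, and by \eqref{eq:moment} and \eqref{eq:cdot},
\[
W=\Gamma\varepsilon_n\big(e^\perp+o(1)\big),\qquad \dot W=-\gamma_j\dot c+O(h^2)=-\gamma_jV_n\big(e+o(1)\big).
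\]
It follows that
\[
\frac d{dt}\arg W=\frac{\gamma_jV_n}{\Gamma\varepsilon_n}\big(1+o(1)\big).
\]
This has constant sign and size comparable to $h^2/\alpha^2$. As $\arg W-\arg w=o(1)$, the bound on $\Theta$ forces $t_b-t_a\le C\alpha^2/h^2=o(r_1/V_n)$. Thus $\sigma'-t_b=(3+o(1))r_1/V_n$. Lemma \ref{lem:free} now gives $x(\sigma')=-3r_1(e(\sigma')+o(1))$, and \eqref{eq:claim} follows.

\emph{Step 4: long captures occur.} The points $Q$ and $z_+$ never meet. Hence the angle $\beta(t,s)$ from $e$ to $Q-z_+$ has a continuous real determination for $s\in[s_0,s_1]$ and $t'\le t\le\sigma'$, with $|\beta(t',s)|<\pi/2$.

At the two ends of $[s_0,s_1]$, Lemma \ref{lem:free} shows that the dipole passes $Q$ in a nearly straight line, with $x\cdot e_*^\perp=\pm r_1/2+o(r_1)$. There $\Theta=o(1)$, and $\beta(\sigma',s)$ lies in $(\pi/2,\pi)$ at one end and in $(-\pi,-\pi/2)$ at the other. If $|\Theta|\le6\pi$ held on all of $[s_0,s_1]$, then \eqref{eq:claim} would give $\cos\beta(\sigma',s)<0$ for all $s$. This contradicts the intermediate value theorem.

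So there is a first $s_2$ with $|\Theta(s_2)|=6\pi$. On $[s_0,s_2]$ the condition \eqref{eq:fan} holds at $Q$ at time $\sigma'$, by \eqref{eq:claim}. On the same interval, $\arg e(\sigma')$ covers an interval of length greater than $5\pi$. Hence some subinterval gives a fan with axis $e'$.
\end{proof}

\subsection{Shadowing}

\begin{thm}\label{thm:shadow}
For every plan and all small $\alpha$, there is a solution of \eqref{eq:system} with $H=E+O(\alpha^{1/2})$ such that, uniformly on $[0,T]$,
\[
\max_i|y_i(t)-Y_i(t)|\le\alpha^{1/3},\qquad \Gamma^2g(|w(t)|/\alpha)=E-H_0(Y(t))+o(1).
\]
\end{thm}

\begin{proof}
We first fix the itinerary. In the $n$th step the dipole starts at vortex $1$ and treats $i=1,\dots,N$ in turn. It runs back and forth along each link from $i$ to a vortex of larger index, making $2\lfloor\lambda\tau/(2\Gamma\varepsilon_n)\rfloor$ legs on a link of weight $\lambda$. It then makes one leg along a link from $i$ to $i+1$, or to $1$ if $i=N$. By (P3), the step has $O(\tau/\alpha)$ legs, of which $O(h^2\tau/\alpha)$ begin or end at a given vortex.

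At time $0$ take $y=Y(0)$, $|w|=\varepsilon_0$, and $c=Y_1(0)+3r_1e_*$, where $e_*$ is the direction of the first leg. Let the heading vary so as to form a fan. By \eqref{eq:energy}, $H=E+O(\alpha^{1/2})$. We apply Proposition \ref{prop:leg} to the legs in succession, each time taking for $e'$ the direction of the next leg. We must check that its hypothesis on $\eta$ persists.

Let $\sigma_n$ be the time at which the $n$th step begins. Let $D_n$ be the supremum of $\max_i|y_i(\sigma_n)-Y_i(t_n)|$ over the current parameter interval. Assume that $D_n\le\alpha^{2/5}$, and put $\zeta_n=D_n+\alpha^{1/2}$. By \eqref{eq:leg2}, a leg moves each vortex by $O(\alpha)$, and moves the vortex at which it ends by a further $O(\alpha/h^2)$. So $\eta\le D_n+C\tau\le\alpha^{1/3}$ throughout the step. Proposition \ref{prop:leg} therefore applies to all its legs, with $\zeta\le C\zeta_n$.

Now sum over the legs. Rounding and the connecting legs account for $O(h^{-4})$ legs in all, and for $O(h^{-2})$ at each vortex. Since the cost of the stress is $\Gamma\varepsilon_nV_n$, \eqref{eq:leg1} gives
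\begin{equation}\label{eq:clock}
\sigma_{n+1}-\sigma_n=\tau+O\big(\tau\zeta_n+\alpha h^{-4}\big).
\end{equation}
The vector $w(\sigma')$ of one leg is the vector $w(\sigma)$ of the next. Thus, apart from two terms of size $O(\alpha/h^2)$ at the ends of the step, each leg contributes $\Gamma w(\sigma)/\gamma_i$ to the vortex $i$ at which it ends and $-\Gamma w(\sigma)/\gamma_i$ to the vortex $i$ at which it begins. By \eqref{eq:leg1}, the total for vortex $i$ is
\[
\frac\tau{\gamma_i}(f_i^n)^\perp+O\big(\tau\zeta_n+\alpha h^{-4}\big).
\]
By \eqref{eq:force}, the main term equals $Y_i(t_{n+1})-Y_i(t_n)-\tau U_i(Y(t_n))$. Combining this with \eqref{eq:leg2} and \eqref{eq:clock}, and using $\alpha\le C\tau\alpha^{1/2}$, we get
\[
D_{n+1}\le\big(1+C\tau\log(1/h)\big)D_n+C\tau\alpha^{1/2}h^{-4}.
\]
As $D_0=0$, it follows that $D_{n+1}\le h^{-C}\alpha^{1/2}\le\alpha^{2/5}$. Since $\varepsilon_{n+1}/\varepsilon_n=1+o(1)$, the states are also regular for the next step. This closes the induction.

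Choose any parameter in the last of the finitely many nested intervals. By \eqref{eq:clock}, $|\sigma_n-t_n|\le C\alpha^{2/5}$, so the itinerary ends after time $T$. The assertions follow from the bound on $\eta$ in each step, (P1), and \eqref{eq:size}.
\end{proof}

\section{Realizing a Reynolds Stress}\label{sec:stress}

In this section $(u,R)$ is a smooth subsolution on $[0,T_1]$, where $T_1>T$, and $R$ is positive definite. We assume that for some $\theta\in(0,2)$ and $E>0$,
\begin{equation}\label{eq:budget}
\langle R\rangle(t)<\theta\big(E-\En(u(t))\big)\qquad\text{for all } t\in[0,T_1].
\end{equation}
By Lemma \ref{lem:kernel}(c), we can choose $r_\theta\le1$ with $\chi\ge2\pi\theta g$ on $(0,r_\theta]$. Fix $\Gamma$ with $\Gamma^2g(r_\theta)\ge2E$. Our goal is to construct a plan.

\subsection{Paths of the vortices}
Let $\omega=\curl u$ and $\Lambda=1+\max_t\|\omega(t)\|_{L^1}$. Define
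\[
\varrho_\pm=\frac{\sqrt{1+\omega^2}\pm\omega}2+\Lambda-\frac12\int\sqrt{1+\omega^2}\,dx .
\]
These are smooth positive densities of mass $\Lambda$, with $\varrho_+-\varrho_-=\omega$. The curl of \eqref{eq:ER} is $\partial_t\omega+\dv\big(\omega u-(\dv R)^\perp\big)=0$. Define velocity fields $v_\pm$ by
\begin{equation}\label{eq:flux}
\varrho_-v_-=-\nabla\Delta^{-1}\partial_t\varrho_-,\qquad \varrho_+v_+=\varrho_-v_-+\omega u-(\dv R)^\perp .
\end{equation}
Then $\partial_t\varrho_\pm+\dv(\varrho_\pm v_\pm)=0$, and $\int\varrho_\pm v_\pm=0$ because $\int\omega u=0$.

By Moser's theorem \cite{Mo}, two smooth positive densities of equal mass on a closed connected manifold are related by a diffeomorphism isotopic to the identity. Composing such maps with the flows of $v_\pm$ gives diffeomorphisms $X^\pm_t$ which push $\Lambda\,dx$ forward to $\varrho_\pm(t)\,dx$ and satisfy $\partial_tX^\pm_t=v_\pm\circ X_t^\pm$. We lift them to $\R^2$.

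Below we choose a large integer $k$ and a small length $\ell$. The constant $C_0$ depends on neither. Other constants may depend on both.

\begin{lem}\label{lem:paths}
For every large $k$ there are $N=(k^2+1)M^2$ paths and circulations satisfying {\rm(P1)} such that $\sum\gamma_i=0$, $\sum|\gamma_i|=2\Lambda$, and $\sum\gamma_iY_i(t)$ is constant. The sums of $|\gamma_i|\delta_{Y_i(t)}$ over the positive and the negative vortices converge weakly to $\varrho_\pm(t)$, uniformly in $t$. Moreover, uniformly in $n$,
\begin{equation}\label{eq:vel}
\sum_i|\gamma_i|\,\Big|\frac{Y_i(t_{n+1})-Y_i(t_n)}\tau-v_\pm\big(t_n,Y_i(t_n)\big)\Big|\le C_0k^{-2}+o(1),
\end{equation}
where $\pm$ is the sign of $\gamma_i$.
\end{lem}

\begin{proof}
Call the points $S$ of $h\Z^2/\Z^2$ \emph{sites}. The negative vortices follow the paths $X_t^-(S)$ and have circulation $-\Lambda h^2$. The positive vortices have labels $a\in(h/k)\Z^2/\Z^2$ and circulation $\Lambda h^2/k^2$. They will follow $X_t^+(a)$, except for detours around the negative ones.

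Let $L\ge1$ bound the Lipschitz constants of the maps $X^\pm_t$ and their inverses, and put $r_*=h/(10L^2k)$. The points $Z_a(t)=(X_t^-)^{-1}X_t^+(a)$ are at least $10r_*$ apart. Consider a maximal time interval which $Z_a$ spends in the open disc of radius $r_*$ about a site. On it, replace $Z_a$ by uniform motion along the shorter boundary arc from the entry point to the exit point. If the interval contains $0$ or $T_1$, use a constant path on the circle instead, preserving continuity.

The new path $\tilde Z_a$ stays within $2r_*$ of $Z_a$, and its Lipschitz constant is larger by at most a factor $\pi/2$. The points $X_t^-\tilde Z_a(t)$ are at distance at least $r_*/L$ from each other and from the negative vortices. A disc of radius $2r_*$ contains at most one $Z_a$. Hence, during any time interval of length $\tau$, at most $M^2$ positive vortices make a detour. This is a fraction $k^{-2}$ of them.

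The smooth periodic functions $\partial_tX^\pm_t$ have mean zero, so their lattice averages are $O(h^2)$. For the paths just defined we therefore have $\Lambda^{-1}\sum\gamma_iY_i(t)=\mathrm{const}+\mu(t)$, where
\[
|\mu|\le2Lr_*k^{-2}+O(h^2),\qquad|\dot\mu|\le C_0k^{-2}+O(h^2).
\]
If $k\ge3L$, then $|\mu|\le r_*/(2L)$ for small $\alpha$. Subtracting $\mu(t)$ from all the positive paths makes $\sum\gamma_iY_i$ constant and preserves separation. Each path stays within $O(h)$ of the corresponding path of $X_t^\pm$, which gives the weak convergence. The count of detours and the bound on $\dot\mu$ give \eqref{eq:vel}.
\end{proof}

\subsection{General position}
The conclusions of Lemma \ref{lem:paths} persist if each path is translated by a constant vector $\xi_i$ with $|\xi_i|\le r_*/(8L)$. We use this freedom to make enough links clear.

\begin{lem}\label{lem:generic}
The translations can be chosen so that the following holds at every time. Let $P_0,P_1,P_2$ be lifts with
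\[
|P_1-P_0|\le13,\qquad|P_2-P_0|\le13,\qquad|(P_1-P_0)\wedge(P_2-P_0)|\ge h .
\]
Then one of the segments $P_0P_1$, $P_0P_2$ is at distance greater than $m$ from all lifts of the vortices not represented among $P_0,P_1,P_2$.
\end{lem}

\begin{proof}
Choose the $\xi_i$ independently and uniformly in their discs. By (P1), a failure at some time implies a failure at a time in $m\Z$, with $13$, $h$, and $m$ replaced by $14$, $h/2$, and $Cm$. There are $O(m^{-1}h^{-6})$ choices for this time and for the triple modulo $\Z^2$. Fix one, and condition on the translations of the vortices in the triple.

A given further vortex comes within $Cm$ of a given segment only if its translation lies in one of boundedly many strips of width $O(m)$. This has probability $O(m/h)$. So the probability that two different vortices obstruct the two segments is $O(N^2m^2/h^2)$.

The sine of the angle between the segments is at least $h/C$, so two strips of the two kinds meet in a set of area $O(m^2/h)$. The probability that a single vortex obstructs both segments is thus $O(Nm^2/h^3)$. The total probability of failure is $O(mh^{-12})=O(h)$, which is less than one.
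\end{proof}

We fix such translations.

\subsection{Long and short links}
Long links can produce any balanced force exactly, but at an inefficient cost.

\begin{lem}\label{lem:long}
There is an absolute constant $C_*$ with the following property at every time. Suppose that $\sum f_i=0$, $|f_i|\le Ch^2$, and $C_*\sum|f_i|\le\Pi\le C$. Then there is a stress with forces $f_i$ and cost $\Pi$. It has four links, of lengths in $[10,13]$, for each pair of vortices, and total weight $O(h^2)$ at each vortex.
\end{lem}

\begin{proof}
Fix $i<j$. Modulo $\Z^2$, we can write $Y_j-Y_i=(p,q)$ with $10\le p<11$ and $\frac12\le|q|\le1$. Consider the two links from $Y_i$ with vectors $(p,q)$ and $(p+1,q)$.

Suppose that the segment from $0$ to $(p,q)$ passes within $m$ of a nonzero point of $\Z^2$. The second coordinate of that point is $0$ or $\pm1$, so the point is within $Cm$ of an end of the segment. This is impossible, because $(p,q)$ is at distance at least $h/C$ from $\Z^2$. Thus no other lift of $Y_i$ obstructs the link. By symmetry, no other lift of $Y_j$ does either. The same holds for $(p+1,q)$. By Lemma \ref{lem:generic}, one of the two links is clear.

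Rotating this argument gives four clear links from $Y_i$ to lifts of $Y_j$. Their directions $e^1,\dots,e^4$ are within $\frac1{10}$ of the four coordinate half-axes. Every vector $f$ is therefore a combination of the $e^s$ with nonnegative coefficients bounded by an absolute multiple of $|f|$. Choose weights representing $(f_j-f_i)/N$ in this way. The total force on vortex $j$ is then $\sum_i(f_j-f_i)/N=f_j$, and the cost is at most $C_*\sum|f_i|$.

Representing $-\sum_se^s$ in the same way gives bounded coefficients $\mu^s\ge1$ with $\sum_s\mu^se^s=0$. Add $t\mu^s/N^2$ to the weights of every pair. This does not change the forces, and a bounded $t\ge0$ raises the cost to $\Pi$.
\end{proof}

Short links supply the main part of the force at essentially the cost $\langle R\rangle$.

\begin{prop}\label{prop:plan}
For $k$ large, the paths $Y_i$ form a plan, and $\varepsilon_n\le\alpha$ for all $n$.
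\end{prop}

\begin{proof}
By Lemma \ref{lem:sums}(b), $H_0(Y(t))\to\En(u(t))$ uniformly. This gives (P2) and $\varepsilon_n/\alpha\le r_\theta$. Hence
\begin{equation}\label{eq:available}
\Pi_n=\frac{\Gamma^2}{2\pi}\chi(\varepsilon_n/\alpha)\ge\theta\,\Gamma^2g(\varepsilon_n/\alpha)=\theta\big(E-\En(u(t_n))\big)+o(1).
\end{equation}
It remains to verify (P3). We work at time $t_n$ and omit it from the notation. All estimates are uniform in $n$.

Let $\varrho=\varrho_++\varrho_-$ and $\nu_i=|\gamma_i|/\varrho(Y_i)$. The measures $\sum\nu_i\delta_{Y_i}$ over the two species converge to $(\varrho_\pm/\varrho)\,dx$. Put
\[
F^\pm=\mp\varrho\,(v_\pm-u)^\perp,\qquad a^\pm=F^\pm+\dv R .
\]
By \eqref{eq:flux}, $\varrho_+a^++\varrho_-a^-=0$. The forces in \eqref{eq:force} are $O(h^2)$. They sum to zero, because $\sum\gamma_iY_i$ is constant and $\sum\gamma_iU_i=0$. By \eqref{eq:vel} and Lemma \ref{lem:sums}(b),
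\begin{equation}\label{eq:fF}
\sum_i\big|f_i^n-\nu_iF^\pm(Y_i)\big|\le C_0k^{-2}+o(1).
\end{equation}

Write $\hat z=z/|z|$. Choose a smooth radial function $\psi\ge0$, supported in $1<|z|<2$, with $\int\psi\,\hat z\otimes\hat z\,dz=\Id$. The second moments of a Gaussian give
\[
\int_{S^1}\frac{\hat z\otimes\hat z}{(\hat z\cdot R^{-1}\hat z)^2}\,d\hat z=\pi\sqrt{\det R}\;R .
\]
So a constant multiple $\Phi(x,z)$ of $\psi(z)(\det R)^{-1/2}(\hat z\cdot R^{-1}\hat z)^{-2}$ is smooth, nonnegative, even in $z$, and satisfies
\[
\frac12\int\Phi(x,z)\,|z|\,\hat z\otimes\hat z\,dz=R(x).
\]
Let $\ell\le\frac18$, $a_i=a^\pm(Y_i)$, and $A=2\sup|a^\pm|$. Whenever two lifts satisfy $Y_i-Y_j=\ell z$ with $1<|z|<2$, join them by a \emph{short link} of weight
\[
\lambda_{ij}=\nu_i\nu_j\Big[\ell^{-3}\Phi\Big(\frac{Y_i+Y_j}2,z\Big)+\ell^{-2}\psi(z)\big(A+(a_i-a_j)\cdot\hat z\big)\Big].
\]
This is nonnegative, symmetric in $i$ and $j$, and $O(h^4)$.

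The force $\sum_j\lambda_{ij}\hat z$ on vortex $i$ is a Riemann sum. The terms containing $a_j$ cancel in the limit, because $\varrho_+a^++\varrho_-a^-=0$. The force is therefore
\[
\nu_i\Big(\int\big[\ell^{-1}\Phi(Y_i-\ell z/2,z)+\psi(z)(A+a_i\cdot\hat z)\big]\hat z\,dz+o(1)\Big).
\]
Expand $\Phi$ to first order in its first variable and use that it is even in $z$. The integral becomes $-\dv R(Y_i)+a_i=F^\pm(Y_i)$, with an error at most $C_0\ell$. In the same way, the cost $\sum_{i<j}\lambda_{ij}|Y_i-Y_j|$ is at most $\langle R\rangle+C_0\ell+o(1)$.

We now discard the short links which are not clear. Suppose that $P_0P_1$ and $P_0P_2$ are two of these, and that $|(P_1-P_0)\wedge(P_2-P_0)|\ge h$. Then $P_2$ does not obstruct the first and $P_1$ does not obstruct the second. The other lifts of the three vortices are far from both. This contradicts Lemma \ref{lem:generic}. So the discarded links at a given vortex all end within distance $h/\ell$ of one line. There are $O(1/h)$ of them, and they change the force on that vortex by $O(h^3)=o(\nu_i)$.

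Let $f_i$ be $f_i^n$ minus the force of the remaining short links. Then $\sum f_i=0$ and $|f_i|\le Ch^2$. By \eqref{eq:fF}, $\sum|f_i|\le C_0(k^{-2}+\ell)+o(1)$. Take $\ell$ small and $k$ large. By \eqref{eq:budget} and \eqref{eq:available}, $\Pi_n$ then exceeds the cost of the short links by at least $C_*\sum|f_i|$. Lemma \ref{lem:long} supplies the remaining force and the remaining cost.
\end{proof}

\begin{thm}\label{thm:smooth}
Under the assumptions of this section, for every small $\alpha$ there is a blob solution of total strength $2\Lambda+2\Gamma$, with $H\to E$, whose velocity $u_\alpha$ satisfies, uniformly on $[0,T]$,
\[
\|u_\alpha(t)-u(t)\|_{L^1}\to0,\qquad\|u_\alpha(t)-u(t)\|_{L^2}^2\le C_\phi\big(E-\En(u(t))\big)+o(1).
\]
Here $C_\phi$ depends only on $\phi$, and $\Gamma$ depends only on $\phi$, $\theta$, and an upper bound for $E$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:shadow} to the plan of Proposition \ref{prop:plan}. By Lemma \ref{lem:sums}(b), the field $b$ of the vortices converges to $u$ in $L^2$, uniformly in time. The remainder is
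\[
u_\alpha-b=\Gamma\big(K_\alpha(\cdot-z_+)-K_\alpha(\cdot-z_-)\big).
\]
By Lemma \ref{lem:kernel}(a), its $L^1$ norm is $O(\alpha\log(1/\alpha))$ and its squared $L^2$ norm is at most $C\Gamma^2|w|^2/\alpha^2$. By Lemma \ref{lem:kernel}(c), the latter is at most $C_\phi\Gamma^2g(|w|/\alpha)$. Finally, $\Gamma^2g(|w|/\alpha)=E-\En(u)+o(1)$.
\end{proof}

\section{Limits of the Particle Method}\label{sec:limits}

We pass to general subsolutions by mollification. Given $(u,R)$ and $\delta\in(0,1)$, put $\lambda=T/(T+2\delta)$. Then $u_\lambda(t)=\lambda u(\lambda t)$ and $R_\lambda(t)=\lambda^2R(\lambda t)$ form a subsolution on $[0,T+2\delta]$. Let a bar denote averaging against a smooth nonnegative kernel, over the times $[t,t+\delta]$ and over distances at most $\delta$. Define
\[
u^\delta=\overline{u_\lambda},\qquad R^\delta=\overline{R_\lambda}+\overline{u_\lambda\otimes u_\lambda}-u^\delta\otimes u^\delta+\delta\,\Id .
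\]
This is a smooth subsolution on $[0,T+\delta]$, and $R^\delta$ is positive definite by Jensen's inequality. We have
\begin{equation}\label{eq:moll}
\En(u^\delta)=\overline{\En(u_\lambda)}-D^\delta,\qquad\langle R^\delta\rangle=\overline{\langle R_\lambda\rangle}+2D^\delta+2\delta,
\end{equation}
where $0\le D^\delta\le\sup_t\En(u)$. As $\delta\to0$, $u^\delta\to u$ weakly in $L^2$, uniformly on $[0,T]$. If $u$ is strongly continuous in $L^2$, then $D^\delta\to0$ uniformly. Also, $\|\curl u^\delta(t)\|_{L^1}$ is at most the supremum in time of the total variation of $\curl u$.

\subsection{The set of limits}

\begin{thm}\label{thm:main1}
For a motion $u$ on $[0,T]$, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $u$ is the limit of a sequence of blob solutions with bounded total strength.
\item[{\rm(ii)}] $u$ is the limit of a sequence of blob solutions with bounded total strength and bounded energy.
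\item[{\rm(iii)}] $\curl u(t)$ is a measure whose total variation is bounded in $t$, and $(u,R)$ is a subsolution for some $R$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and let $q=\sum\Gamma_i\delta_{z_i}$. The vorticity of a blob solution is $\phi_\alpha*q$. Hence $q(t)\to\curl u(t)$ weakly, uniformly in $t$, and $\curl u$ is bounded in total variation.

Let $v=\nabla^\perp\psi$ be smooth. Since $K_\alpha$ is odd,
\[
\frac d{dt}\int\psi\,dq=\frac12\sum_{i,j}\Gamma_i\Gamma_j\big(\nabla\psi(z_i)-\nabla\psi(z_j)\big)\cdot K_\alpha(z_i-z_j).
\]
For $x\in\R^2$ we have
\[
\big|\big(\nabla\psi(y+x)-\nabla\psi(y)\big)\cdot x^\perp\big|=\big|\big(v(y+x)-v(y)\big)\cdot x\big|\le|x|^2\,\|\sym\nabla v\|_\infty .
\]
Also $\|v\|_\infty\le C\|\sym\nabla v\|_\infty$, because $\Delta v=2\dv\sym\nabla v$ and $\nabla G\in L^1$. By Lemma \ref{lem:kernel}(b), the derivative above is at most $C\|\sym\nabla v\|_\infty$ in absolute value. Passing to the limit, and recalling that $u$ has mean zero, we get
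\[
\Big|\iint u\cdot\partial_tv\,dx\,dt\Big|\le C\int_0^T\|\sym\nabla v\|_\infty\,dt
\]
for all divergence free test fields $v$ on $(0,T)\times\T^2$.

Apply the Hahn--Banach theorem in $L^1(0,T;C(\T^2))$. It gives a bounded, weakly-$*$ measurable family $S(t)$ of symmetric matrix-valued measures with $\partial_tu+\dv S+\nabla p=0$. The choice $R=S-u\otimes u+|S-u\otimes u|\,\Id$ proves (iii).

Now assume (iii). Put $\theta=1$ and $E=\operatorname{ess\,sup}\langle R\rangle+3\sup\En(u)+3$. By \eqref{eq:moll}, each $(u^\delta,R^\delta)$ satisfies \eqref{eq:budget}. The numbers $\Lambda$ and $\Gamma$ in Theorem \ref{thm:smooth} are bounded independently of $\delta$. Let $\delta\to0$, and for each $\delta$ choose $\alpha\le\delta$ so small that the errors in that theorem are at most $\delta$. The resulting velocities are bounded in $L^2$ and differ from $u^\delta$ by $o(1)$ in $L^1$, uniformly in time. This proves (ii).
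\end{proof}

\begin{cor}
Every smooth motion is a limit of blob solutions with bounded energy and bounded total strength.
\end{cor}

\begin{proof}
The smooth symmetric field $S=-2\sym\nabla\Delta^{-1}\partial_tu$ satisfies $\partial_tu+\dv S=0$. Take for $R$ the sum of $S-u\otimes u$ and a large multiple of the identity.
\end{proof}

For example, the limiting fluid may start from rest, move in any prescribed smooth way, and return to rest. In that case the dipole carries hidden energy from the beginning. We next show when this can be avoided.

\subsection{Energy and initial data}

\begin{thm}\label{thm:main2}
Let $(u,R)$ be a subsolution, let $\kappa\ge\frac12$, and suppose that
\begin{equation}\label{eq:adm}
\En(u(t))+\kappa\,\langle R\rangle(t)\le E\qquad\text{for almost every } t .
\end{equation}
Then there is a sequence of blob solutions converging to $u$ with the following properties.
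\begin{itemize}
\item[{\rm(a)}] The energies tend to $E$.
\item[{\rm(b)}] If $E=\En(u(0))$, the initial velocities converge to $u(0)$ strongly in $L^2$.
\item[{\rm(c)}] If $\kappa>\frac12$, $u$ is strongly continuous in $L^2$, and $\curl u$ is bounded in total variation, then the total strength is bounded.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $\kappa\le1$. By \eqref{eq:adm} and \eqref{eq:moll},
\begin{equation}\label{eq:gap}
E-\En(u^\delta)\ge\kappa\,\overline{\langle R_\lambda\rangle}+D^\delta .
\end{equation}
In general we take $E_\delta=E+3\delta$. Then $\langle R^\delta\rangle\le2(E_\delta-\En(u^\delta))-4\delta$. So $(u^\delta,R^\delta)$ satisfies \eqref{eq:budget} with energy $E_\delta$ and some $\theta=\theta(\delta)<2$.

Under the hypotheses of (c), we take instead $E_\delta=E+3\delta+2\sup_tD^\delta$ and $\theta=1/\kappa\in[1,2)$. Then \eqref{eq:gap} gives
\[
\theta\big(E_\delta-\En(u^\delta)\big)\ge\overline{\langle R_\lambda\rangle}+3\delta+2\sup_tD^\delta>\langle R^\delta\rangle .
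\]
In this case $\Lambda$ and $\Gamma$ are bounded independently of $\delta$.

In both cases $E_\delta\to E$. Apply Theorem \ref{thm:smooth} and choose a diagonal sequence as before. Its velocities are bounded in $L^2$, since $C_\phi$ does not depend on $\Gamma$. This proves the convergence, (a), and (c).

For (b), note that $u^\delta(0)\to u(0)$ weakly and that $\En(u^\delta(0))\le E=\En(u(0))$. So the convergence is strong, and $E_\delta-\En(u^\delta(0))\to0$. The $L^2$ estimate of Theorem \ref{thm:smooth} at $t=0$ finishes the proof.
\end{proof}

Taking $R=0$ gives the following.

\begin{cor}\label{cor:weak}
Let the motion $u$ be a weak solution of the Euler equations with $\En(u(t))\le\En(u(0))$ for all $t$. Then $u$ is a limit of blob solutions whose initial velocities converge strongly to $u(0)$ and whose energies tend to $\En(u(0))$.
\end{cor}

In particular, each of the infinitely many admissible solutions which issue from the flat vortex sheet \cite{Sz} is such a limit.

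\subsection{Vortex sheets and unbounded vorticity}
Fix $\beta\in[0,1)$. Let $U$ be an odd, $1$-periodic function of bounded variation with $U(y)=y^\beta$ for $0<y\le\frac14$, and let $u_0=(U(x_2),0)$. For $\beta=0$ we may take $U=\operatorname{sign}y$ on $(-\frac12,\frac12)$, the Kelvin--Helmholtz datum. For $\beta>0$ we may take $U$ smooth away from $\Z$. Then $\curl u_0\in L^p$ for all $p<1/(1-\beta)$.

\begin{cor}\label{cor:sheet}
Let $T=1$ and $a(t)=\big((1-\beta)t/12\big)^{1/(1-\beta)}$. There is a sequence of blob solutions with bounded total strength, with energies tending to $\En(u_0)$, and with initial velocities tending to $u_0$ strongly in $L^2$, which converges to
\[
u(t,x)=\big(U(x_2)\,\mathbf 1_{\{|x_2|>a(t)\}},\,0\big),\qquad|x_2|\le\tfrac12 .
\]
This motion is not a weak solution of the Euler equations.
\end{cor}

\begin{proof}
We have $\dot a=a^\beta/12$ and $a\le\frac1{12}$. Put
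\[
R=\dot a\,a^\beta\,\mathbf 1_{\{|x_2|<a\}}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad p=-R_{22}.
\]
Then $\partial_tu_1=-\dot a\,a^\beta(\delta_a-\delta_{-a})=-\partial_2R_{12}$ and $\dv(u\otimes u)=0$, so \eqref{eq:ER} holds. Moreover,
\[
\langle R\rangle=4\dot a\,a^{1+\beta}=\frac{a^{2\beta+1}}3\le\frac{a^{2\beta+1}}{2\beta+1}=\En(u_0)-\En(u(t)).
\]
The motion is strongly continuous and its vorticity is bounded in total variation. So all parts of Theorem \ref{thm:main2} apply, with $\kappa=1$ and $E=\En(u_0)$. Testing with fields $(v_1(t,x_2),0)$ shows that a shear flow which solves the Euler equations is stationary, and $u$ is not.
\end{proof}

Here the dipole starts with negligible energy and gains what it needs from the shear. The corollary does not conflict with \cite{Be,CCS}, which concern one particular way of sampling $u_0$. It shows that convergence of the data in the energy norm, with bounded total strength, cannot replace that hypothesis.

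\begin{remark}
The sequences above may be replaced by smooth solutions of the regularized fluid $\partial_tq+(K_\alpha*q)\cdot\nabla q=0$, and in particular of the Euler-$\alpha$ equations. Fix $\alpha$ and replace each particle by a smooth bump of the same circulation and of small radius. Let $\Delta(t)$ be the largest distance between a material point of a bump and the corresponding particle. Since $K_\alpha$ is log-Lipschitz, $\dot\Delta\le C\Delta\log(1/\Delta)$ while $\Delta$ is small, with $C$ depending on the solution. So $\Delta\to0$ uniformly on $[0,T]$ as the radius tends to zero, and the velocity and the energy converge. \quad$\lozenge$
\end{remark}

\section{Conclusions}

The blob method is Hamiltonian, transports circulation exactly, and solves a regularized fluid equation exactly. We have shown that on the torus these properties impose on its limits no law beyond \eqref{eq:ER} and the bound on the vorticity. For rough data, any proof of convergence must use more than conservation laws and the accuracy of the initial velocity in $L^2$. It must also use information such as the sign of the particles or the way they are sampled.

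Our initial configurations are specially prepared. The blobs of the vortices do not overlap, and the heading of the dipole is tuned with great precision. We do not claim the weak consistency which \cite{DM1} requires of an approximate solution sequence. The following questions are left open.
\begin{itemize}
\item Does the standard fine sampling of a vortex sheet of mixed sign converge to a weak solution? Can a randomly perturbed sampling produce a nonzero stress?
\item Which energy inequality is necessary for a limit? We have proved only that \eqref{eq:adm} is sufficient, and the answer may depend on $\phi$.
\item Do the jet particle methods of \cite{JRD,CEHJM} have the same set of limits in three dimensions?
\end{itemize}

\appendix
\section{Estimates for the kernel}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
On the disc $|x|<0.9$ in $\R^2$, consider the even function $Q(x)=G_\alpha(x)+g(|x|/\alpha)$. The Laplacian of $g(|x|/\alpha)$ is $\phi_\alpha$, so
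\[
\Delta Q=1-\sum_{n\in\Z^2\setminus\{0\}}\phi_\alpha(x+n).
\]
By the decay of $\phi$ and $\nabla\phi$, the right side is bounded in $C^1$, uniformly in $\alpha$. Also $\nabla Q$ is uniformly bounded in $L^1$, because $\nabla G\in L^1$ and $\chi\le1$. Interior elliptic estimates bound $\nabla^2Q$ on $|x|\le0.8$. Since $\nabla Q(0)=0$, this proves (b).

We have $\chi(r)\le C\min(r,1)$ and $r\chi'(r)=2\pi r^2\phi(r)\le C$, which gives the pointwise bounds in (a). Near the origin, $\chi(r)/r^2$ and $\phi(r)$ are $O(\log(1/r))$. Thus, for fixed $\alpha$, $\nabla K_\alpha$ has at most a logarithmic singularity, and $K_\alpha$ is log-Lipschitz. The norm $\|\nabla K_\alpha\|_{L^2}$ equals the $L^2$ norm of $\curl K_\alpha$, which is $O(1/\alpha)$ because $\phi\in L^2$.

Finally, for both types of behavior at the origin, $\chi(r)\sim\pi r^2\phi(r)$ and $2\pi g(r)\sim\frac\pi2r^2\phi(r)$ as $r\to0$. Since $\phi$ is bounded below near the origin, (c) follows.
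\end{proof}

\end{document}
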